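# A Counting Proof for Bundled School Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the main theorem of Huang and Zhang (2025): in a simple bundle system, deferred acceptance with bundles returns a stable and Pareto-undominated size-maximal bundle-matching. Both conclusions follow from one counting lemma, which also yields their two incentive results. No outside theorem is used. Their extension of the theorem to general bundle systems is false as stated, as a five-student example shows. After a change in the order of admissions, our proof gives all of these properties in every bundle system.

**Keywords:** School choice; school bundles; deferred acceptance; nested quotas

**JEL Classification:** C78, D47

## 1 Introduction

This paper simplifies the theory of bundled school choice developed by Huang and Zhang (2025), henceforth HZ. In their model, a student's rank-order list (ROL) may contain bundles of schools, and a variant of deferred acceptance, *bundle-DA*, assigns students to bundles. Their main theorem (their Proposition 1) concerns simple systems, in which bundled schools share a priority order. It says that the outcome is stable and that no Pareto improvement matches more students.

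A proof has two obstacles to overcome. The **first** is that a rejection must remain justified until the algorithm ends, although the bundle whose quota caused it need not stay full. HZ examine the round of the rejection and then assert that admission standards can only rise. The **second** is that a student admitted to a bundle holds no particular seat, which makes it awkward to say whom a newcomer would displace. HZ trace chains of displaced students and remove cycles from them. The following example shows the first obstacle.

**Example 1.** Schools $s$ and $s'$ have one seat each, form a bundle $b$, and share the order $1\succ2\succ3\succ4$. Students 3 and 4 apply to $s$, and 4 is rejected. Later, students 1 and 2, rejected elsewhere, apply to $b$. They take both seats and 3 is rejected too. Nobody now holds $s$ itself, so the original ground for rejecting 4 is gone. The rejection is still justified, because the larger bundle $b$ is full of students who outrank her.

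We remove both obstacles by counting students in the maximal full bundles (Lemma 1). Comparing two consecutive rounds in this way gives stability. Comparing the outcome with a Pareto improvement gives the size property. The same lemma proves HZ's incentive results (their Propositions 2 and 3). For these, HZ pass to matching with contracts, verify four properties of a choice function, and invoke Hatfield, Kominers and Westkamp (2021). We need none of these steps.

HZ derive their main theorem from an appendix result, their Proposition 4, which makes the same claim for a second algorithm designed for general bundle systems. That claim is false: the second algorithm can produce justified envy, whichever tie-breaking order it uses. We prove the remaining parts of the claim for that algorithm, and the whole claim for a corrected one. In simple systems the corrected algorithm specializes to HZ's bundle-DA, so their Propositions 1–3 are obtained exactly as stated.

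Section 2 sets out the model and the counting lemma. Section 3 defines the algorithm and states the results, numbered to match HZ. Section 4 concludes. The appendix contains all proofs and the counterexample. The main theorem uses only Lemmas 1, 2 and 4.

**Related literature.** The closest work concerns stable matching under nested quotas and matroid constraints. Fleiner (2001, 2003) extends the algorithm of Gale and Shapley (1962) to ordered matroids. Biró, Fleiner, Irving and Manlove (2010) study nested sets of colleges with common quotas and consistent rankings, which is the structure that bundles induce on applications. Goto et al. (2016) run deferred acceptance with one fixed order on applications under regional quotas, and our correction uses that device. Kojima, Tamura and Yokoo (2018) give a general framework for such mechanisms.

Once applications are suitably ordered, our positive results could also be derived from this literature. That route rests on the matroid exchange property, the substitutability and size monotonicity of greedy choice, and general theorems on deferred acceptance. We use only Lemma 1, which we prove directly. It is the nested-quota case of a familiar matroid fact: an independent set spanned by $B$ is no larger than $B$ and spans nothing that $B$ does not.

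Three other steps adapt known arguments. Lemma 2 is the bundle version of an observation on non-wasteful matchings (see Erdil, 2014; Alva and Manjunath, 2019). Lemma 5 follows Gale and Shapley's optimality argument. Lemma 6 uses truncated and one-item lists, as in Hatfield and Milgrom (2005); see also Gonczarowski, Heffetz and Thomas (2022).

## 2 Bundled School Choice System

This section restates HZ's model in terms of sets of applications.

### 2.1 General Bundle System

There are finite sets $I$ of students and $S$ of schools. School $s$ has $q_s$ seats and a strict priority order $\succ_s$ on $I$.

**Definition 1.** A **bundle system** is a family of nonempty subsets of $S$, called bundles, each with a nonempty target set $I_b\subseteq I$, such that:

1. any two bundles are nested or disjoint;
2. $b\subseteq c$ implies $I_b\supseteq I_c$;
3. the schools in $b$ induce the same order on $I_b$, denoted $\succ_b$;
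4. each single school is a bundle with target set $I$.

The system is **simple** if schools in a common bundle have the same order on all of $I$.

The quota of $b$ is $q_b=\sum_{s\in b}q_s$. Student $i$ submits a ROL $P_i$ of at most $\ell$ bundles that target her. We write $b\,P_i\,d$ if she lists $b$ above $d$, and $b\,P_i\,\emptyset$ for every listed $b$.

### 2.2 Bundle-matching and Counting

An **application** is a pair $(i,b)$ with $i\in I_b$. It **lies in** a set of schools $c$ if $b\subseteq c$. For a set $A$ of applications, let $A[c]$ be those that lie in $c$.

The set $A$ is **feasible** if $|A[c]|\le q_c$ for every bundle $c$. A feasible set **fills** a bundle $c$ if $|A[c]|=q_c$, and it **closes** a bundle $b$ if it fills some bundle $c\supseteq b$. If $A$ closes $b$, then it closes every bundle contained in $b$, and every feasible superset of $A$ also closes $b$.

A **bundle-matching** $\nu$ is a feasible set with at most one application per student. We write $\nu(i)$ for the bundle of student $i$, with $\nu(i)=\emptyset$ if she has none.

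**Lemma 1.** *Let $A$ and $B$ be feasible, and suppose that $B$ closes the bundle of every application in $A\setminus B$. Then $|A|\le|B|$, and $B$ closes every bundle that $A$ closes.*

### 2.3 Stability

A bundle-matching $\nu$ is **individually rational** if it assigns students only to bundles they list. It is **non-wasteful** if it closes $b$ whenever $b\,P_i\,\nu(i)$. Student $i$ has **justified envy** towards a student $j$ assigned to a bundle $d$ if, for some $b$ with $b\,P_i\,\nu(i)$, one of the following holds:

- (a) $d\subseteq b$ and $i\succ_d j$;
- (b) $d\supsetneq b$ and $i\succ_b j$, and $\nu$ fills no bundle $c$ with $b\subseteq c\subsetneq d$.

Case (a) combines the first two of HZ's three cases.

**Definition 2.** An individually rational bundle-matching $\nu$ is **stable** if it is non-wasteful and free of justified envy. It is **Pareto-undominated size-maximal** if no bundle-matching assigns listed bundles to a strictly larger set of students while giving each student matched in $\nu$ the same or a higher-ranked bundle.

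**Lemma 2.** *Every individually rational and non-wasteful bundle-matching is Pareto-undominated size-maximal.*

## 3 Deferred Acceptance in Bundle System

### 3.1 Definition of Scored Bundle-DA

We record priorities by numbers, so that one argument covers simple and general systems.

**Definition 3.** A **scoring** gives each application a real number $\sigma(i,b)$, with different students never sharing a number, such that:

- (S1) for $i,j\in I_b$, we have $\sigma(i,b)>\sigma(j,b)$ if and only if $i\succ_b j$;
- (S2) $\sigma(i,b)=\sigma(i,c)$ whenever $b\subseteq c$ and $i\in I_c$.

In a simple system, each maximal bundle has one priority order on all students. Represent that order by numbers, with disjoint ranges for different maximal bundles, and use the same numbers in every bundle it contains. We call this the **priority scoring**. General systems require a short construction.

**Lemma 3.** *Every bundle system has a scoring.*

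Fix a scoring before the ROLs are submitted.

> **Scored Bundle-DA**
>
> *Round $r\ge1$.* Every student applies to the first bundle on her ROL that has not rejected her, if there is one. In particular, a student admitted in the previous round renews her application.
>
> Begin the round with no admissions and examine the applications in decreasing order of score. Reject an application if those already admitted in this round close its bundle. Otherwise admit it.
>
> Stop after the first round without a rejection, and output the admitted set.

An application is admitted only if every bundle containing it has room, so admitted sets are feasible. No application is rejected twice, so the algorithm terminates.

In a simple system with the priority scoring, this is HZ's bundle-DA. Their remaining quota of a bundle is zero exactly when the admitted applications close it. They process each maximal bundle separately in its priority order, which gives the same result because different maximal bundles share no quota. Our version may run one extra round, which only readmits the same feasible set.

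### 3.2 Properties of Scored Bundle-DA

The next three results hold for every bundle system and every scoring. HZ's Propositions 1–3 are the case of a simple system with the priority scoring.

**Proposition 1.** *At every ROL profile, scored bundle-DA returns a bundle-matching that is stable and Pareto-undominated size-maximal.*

For the incentive results, fix the ROLs of all students other than $i$. Let $\nu$ and $\nu'$ be the outcomes when $i$ submits $P_i$ and $P_i'$.

**Proposition 2.** *For no $P_i'$ is $\nu'(i)$ ranked above $\nu(i)$ in $P_i$. In particular, if $P_i'$ reorders $P_i$, then $\nu(i)=\nu'(i)$ or $\nu(i)\,P_i\,\nu'(i)$.*

**Proposition 3.** *Let $P_i'$ arise from $P_i$ by replacing a listed bundle $b$ with an unlisted bundle $c\supsetneq b$ that targets $i$.*

1. *If $\nu(i)\,P_i\,b$, then $\nu'(i)=\nu(i)$.*
2. *If $\nu(i)=b$, then $\nu'(i)=c$.*
3. *If $b\,P_i\,\nu(i)$, then $\nu'(i)\in\{c,\nu(i)\}$.*

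HZ's algorithm for general systems, recalled in Appendix C, admits students in batches. Who comes first then depends on who else has applied, so a rejected student can later be overtaken by someone she outranks.

**Proposition 4.** *The outcome of HZ's general algorithm is always individually rational, non-wasteful and Pareto-undominated size-maximal. However, there is a market in which it has justified envy under every tie-breaking order.*

## 4 Conclusion

The stability, size and incentive properties of bundle-DA all follow from a count over maximal full bundles. Non-wastefulness and the size property do not depend on the order of admissions. The other properties hold once that order is fixed in advance by a scoring. Since a scoring always exists, a designer need not restrict attention to simple systems to obtain them.

# Appendix

## A Proofs of Lemmas 1, 2, and 3

**Proof of Lemma 1.** Let $c_1,\dots,c_m$ be the maximal bundles among those filled by $B$. They are pairwise disjoint. Let $c$ be either $S$ or a bundle that $B$ does not close. Then each $c_k$ is contained in $c$ or disjoint from it.

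In each $c_k\subseteq c$, the set $A$ has at most $q_{c_k}$ applications and $B$ has exactly $q_{c_k}$. Any other application in $A[c]$ lies in no $c_k$, so it belongs to $B$ by hypothesis. Adding up,
$$|A[c]|\le|B[c]|.$$

Taking $c=S$ gives $|A|\le|B|$. For a bundle $c$ that $B$ does not close, we get $|A[c]|\le|B[c]|<q_c$. Hence $B$ closes every bundle that $A$ fills, and so every bundle that $A$ closes. ∎

**Proof of Lemma 2.** Let $\nu$ be individually rational and non-wasteful. Let $\nu'$ be a bundle-matching that gives each student matched in $\nu$ the same or a higher-ranked bundle, and let $A$ consist of the applications in $\nu'$ to listed bundles. If $(i,b)\in A\setminus\nu$, then $b\,P_i\,\nu(i)$, so $\nu$ closes $b$. Lemma 1 gives $|A|\le|\nu|$. ∎

**Proof of Lemma 3.** Treat the bundles in decreasing order of size. If $b$ is not maximal, let $p$ be the smallest bundle strictly containing it, and set $\sigma(i,b)=\sigma(i,p)$ for $i\in I_p$. These numbers respect $\succ_b$, because $I_p\subseteq I_b$ and both $\succ_p$ and $\succ_b$ are restrictions of $\succ_s$ for any $s\in b$.

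Now insert the remaining students of $I_b$ one at a time (all of $I_b$ if $b$ is maximal). Give each a number not used before that places her correctly among those already scored at $b$. This is possible because the correct positions form a nonempty open interval.

Property (S1) holds by construction, and (S2) follows along the chain of bundles from $c$ down to $b$. ∎

## B Proofs of Propositions 1, 2, and 3

Let $A_{>t}$ denote the applications in $A$ with score above $t$. A feasible set $A$ **excludes** $x=(i,b)$ if $A_{>\sigma(x)}$ closes $b$. In that case some bundle $c\supseteq b$ is filled by applications scoring above $x$. By feasibility, these are *all* the applications in $A[c]$. In particular, $x\notin A$.

**Lemma 4.** *Let $A$ and $B$ be feasible. If $B$ excludes every application in $A\setminus B$, then $B$ excludes every application that $A$ excludes.*

*Proof.* Suppose $A$ excludes $x$, and put $t=\sigma(x)$. Every $y\in A_{>t}\setminus B_{>t}$ belongs to $A\setminus B$. Its bundle is therefore closed by $B_{>\sigma(y)}$, and hence by the superset $B_{>t}$. By Lemma 1, $B_{>t}$ closes every bundle that $A_{>t}$ closes, including that of $x$. ∎

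Let $A^r$ be the set admitted in round $r$. By the rejection rule, $A^r$ excludes every application rejected in round $r$.

**Proof of Proposition 1.** The applications in $A^r\setminus A^{r+1}$ are rejected in round $r+1$. By Lemma 4, $A^{r+1}$ excludes everything that $A^r$ excludes. So the outcome $\nu$ excludes every application ever rejected, which gives
$$\nu\text{ excludes }(i,b)\text{ whenever }b\,P_i\,\nu(i).\tag{$*$}$$
Thus $\nu$ is non-wasteful. It is individually rational by construction, so Lemma 2 gives the size property.

Suppose $i$ has justified envy towards $j$, with $b$ and $d$ as in the definition. By $(*)$, $\nu$ fills a bundle $c\supseteq b$ in which all its applications score above $(i,b)$. In case (a), $d\subseteq b\subseteq c$. In case (b), $c$ and $d$ are nested because both contain $b$, and $c\subsetneq d$ is ruled out, so again $d\subseteq c$.

Hence $\sigma(j,d)>\sigma(i,b)$. By (S2) and (S1), the smaller of the bundles $b$ and $d$ ranks $j$ above $i$. This contradicts both (a) and (b). ∎

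This completes the proof of the main theorem. For the incentive results, call an individually rational bundle-matching **score-stable** if it satisfies $(*)$. The outcome is score-stable, and every score-stable bundle-matching is non-wasteful.

**Lemma 5.** *If $M$ is score-stable, the outcome gives each student $j$ either $M(j)$ or a bundle she ranks higher.*

*Proof.* It suffices to show that no application in $M$ is rejected. Otherwise, let $r$ be the first round in which some $x\in M$ is rejected. Take $(j,d)\in A^r\setminus M$. Student $j$ applies in the order of her ROL, and $M(j)$ is either $\emptyset$ or a listed bundle that has not rejected her before round $r$. So $d\,P_j\,M(j)$, and $M$ excludes $(j,d)$. Since $A^r$ excludes $x$, Lemma 4 shows that $M$ excludes $x$. This contradicts $x\in M$. ∎

**Lemma 6.** *Fix the ROLs of the other students. If a bundle $c$ rejects $i$ under some ROL of hers, then no ROL gets her assigned to a bundle $b\subseteq c$.*

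*Proof.* Delete everything after $c$ from the given ROL. The run is unchanged until $c$ rejects $i$, so its outcome $N$ leaves $i$ unmatched. By $(*)$, $N$ excludes $(i,c)$. It also excludes $(i,b)$, since $b\subseteq c$ and the two scores agree by (S2).

Suppose another ROL yields an outcome $M$ with $M(i)=b$. Consider the profile in which $i$ lists only $b$. Both $M$ and $N$ are score-stable there: the conditions for the other students are unchanged, $M$ gives $i$ her only choice, and $N$ excludes that choice.

By Lemma 5, the outcome at this profile matches $i$ and leaves nobody worse off than in $N$. Since $N$ leaves $i$ unmatched, this contradicts Lemma 2 applied to $N$. ∎

**Proof of Proposition 2.** If $\nu'(i)\,P_i\,\nu(i)$, then the bundle $\nu'(i)$ rejects $i$ under $P_i$ and is her assignment under $P_i'$. This contradicts Lemma 6. ∎

**Proof of Proposition 3.** The two runs agree until $i$ reaches the altered entry. In case 1 she never reaches it, so the outcomes coincide. In the other two cases she applies to $c$ under $P_i'$.

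In case 2, Lemma 6 shows that $c$ never rejects her, so $\nu'(i)=c$.

In case 3, suppose $\nu'(i)\ne c$. Then each of $\nu(i)$ and $\nu'(i)$ is either $\emptyset$ or an entry below the altered one, where the two ROLs agree. If they differed, the higher of them would be her assignment in one run and would reject her in the other, contrary to Lemma 6. ∎

## C HZ's Algorithm in General Bundle System

In HZ's general algorithm, students apply in rounds as above, and tentatively admitted students compete afresh with the new applicants. Within a round, a school is *active* while it belongs to no filled bundle. A student is *waiting* if she has not yet been admitted in this round and her bundle contains an active school. She counts as an applicant at each such school.

In each step, the algorithm simultaneously admits all students who rank first among the waiting applicants at every active school of their bundle. If these admissions would exceed a quota, an exogenous tie-breaking order rations the remaining seats. The round ends when nobody is waiting, and the applicants not admitted are rejected.

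Scored bundle-DA amounts to admitting just one of these first-ranked students in each step. Indeed, by (S1) and (S2), the waiting student with the highest score ranks first at every active school of her bundle.

**Proof of Proposition 4.** The set $A^r$ admitted in round $r$ is feasible. If $(i,b)$ is rejected in that round, every school in $b$ belongs to a bundle filled by $A^r$. Either one of these bundles contains $b$, or the maximal ones partition $b$. In the second case $A^r$ fills $b$, because quotas are additive. In both cases $A^r$ closes $b$.

Since the applications in $A^r\setminus A^{r+1}$ are rejected in round $r+1$, Lemma 1 shows that $A^{r+1}$ closes every bundle that $A^r$ closes. So the outcome is non-wasteful. It is individually rational by construction, and Lemma 2 gives the size property. Example 2 proves the last assertion. ∎

## D Example of Justified Envy in General Bundle System

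**Example 2.** School $s$ has two seats and school $s'$ has one. A third school is listed by nobody; it is present only because HZ require $\ell<|S|$ and we take $\ell=2$. The priorities are
$$s:\ 1\succ2\succ3\succ4\succ5,\qquad s':\ 1\succ5\succ4\succ3\succ2.$$
Besides the single schools, there is one bundle, $b=\{s,s'\}$. It has three seats and targets $\{1,5\}$, whom both schools rank alike. The ROLs are:

| Student | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| First choice | $b$ | $s$ | $s$ | $s'$ | $s$ |
| Second choice | | | | $s$ | $b$ |

HZ's general algorithm runs as follows.

- *Round 1.* Student 1 is admitted first. Students 2 and 4 then rank first at $s$ and $s'$ respectively, and are admitted together. This fills $b$, so 3 and 5 are rejected.
- *Round 2.* Student 5 applies to $b$. Student 1 is admitted first. Next only 2 is admitted, since 5 is behind 2 at $s$ and 4 is behind 5 at $s'$. Then 5 is admitted. This fills $b$, so 4 is rejected.
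- *Round 3.* Student 4 applies to $s$. Every applicant now competes at $s$, so 1, 2 and 4 are admitted in turn. This fills $b$, so 5 is rejected and the algorithm stops.

No step exceeds a quota, so the tie-breaking order is never consulted. The outcome assigns 1 to $b$, assigns 2 and 4 to $s$, and leaves 3 and 5 unmatched. Student 3 lists $s$ and $3\succ_s4$, so she has justified envy towards 4.

For comparison, score students $1,\dots,5$ at $s$ as $5,4,3,2,1$, and extend these numbers to a scoring. Then $\sigma(4,s')<\sigma(5,s')=1$. Scored bundle-DA assigns 1 to $b$ and assigns 2 and 3 to $s$, which is stable.
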